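\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\buchi}{B\"uchi}
\newcommand{\SP}{\Sigma_2^{\mathrm P}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Inf}{\mathit{inf}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\sat}{\mathsf{sat}}

\title{The Complexity of Coverage Games, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a coverage game, a coverer sends several agents into a game graph, where they all face one strategy of a disruptor. She needs each of her objectives to be met by some agent. Kupferman and Shenwald classified the complexity of these games for \buchi\ and co-\buchi\ objectives. Deciding whether the coverer wins is PSPACE-complete, deciding whether the disruptor wins is $\SP$-complete, and tight bounds are also known when the number of agents or objectives is fixed.

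We give a short proof of the entire classification. The main new step is an elementary lemma that replaces an arbitrary strategy of the disruptor by a subgraph, and that handles both types of objectives at once. We also derive the algorithms for the coverer from one recurrence, and the two-agent lower bounds from one encoding of objectives.
\end{abstract}

\section*{Introduction}

Games on graphs are a standard model for a system that has to fulfil a specification in a hostile environment. \emph{Coverage games}, due to Kupferman and Shenwald \cite{KS26}, adapt this model to a system with several agents. One player, \emph{Coverer}, has $k$ agents and a set $\beta$ of objectives. Every agent moves its own token and sees only its own play. The other player, \emph{Disruptor}, answers all the agents with the same strategy. Coverer wants every objective to hold in at least one of the $k$ plays.

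It may happen that neither player can guarantee her goal \cite{KS26}. There are therefore two decision problems: the \emph{coverage problem} asks whether Coverer can, and the \emph{disruption problem} asks whether Disruptor can. The main result of \cite{KS26} settles both.

\begin{mainthm}
Each problem in Table~\ref{tab} is complete for the class listed for it. The columns for fixed $k$ hold for every $k\geq2$, and those for fixed $|\beta|$ hold for every $|\beta|\geq1$.
\end{mainthm}

\begin{table}[htb]
\centering\small
\begin{tabular}{c ccc ccc}
\toprule
 & \multicolumn{3}{c}{\buchi} & \multicolumn{3}{c}{co-\buchi}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
fixed: & -- & $k$ & $|\beta|$ & -- & $k$ & $|\beta|$\\
\midrule
Coverage & PSPACE & NP & PTIME & PSPACE & NP & PTIME\\
 & Ths.~\ref{cov-up}, \ref{cov-low} & Th.~\ref{cov-k} & Th.~\ref{fixed-beta}
 & Ths.~\ref{cov-up}, \ref{cov-low} & Th.~\ref{cov-k} & Th.~\ref{fixed-beta}\\
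\midrule
Disruption & $\SP$ & NP & PTIME & $\SP$ & $\SP$ & PTIME\\
 & Ths.~\ref{dis-up}, \ref{dis-low} & Th.~\ref{dis-kB} & Th.~\ref{fixed-beta}
 & Ths.~\ref{dis-up}, \ref{dis-low} & Th.~\ref{dis-kC} & Th.~\ref{fixed-beta}\\
\bottomrule
\end{tabular}
\caption{The classification of \cite{KS26}, and where each entry is proved below.}
\label{tab}
\end{table}

We reprove this theorem without relying on any result of \cite{KS26}, which contains the only earlier proof we know. The argument becomes simpler in three places.

The largest saving is in the upper bounds for disruption. In \cite{KS26}, the \buchi\ case rests on memoryless strategies for generalized co-\buchi\ games. The co-\buchi\ case needs a separate development. It passes through maximal sets of satisfiable objectives, the superset objectives of \cite{HD05}, winning cages, fairness requirements, and $k$-wise intersecting families. We replace both arguments by Lemma~\ref{subgraph}. For each vertex, we select a history after which as few vertices as possible can still occur, and we keep the edges that lead to those vertices. The resulting subgraph is the certificate, for either type of objective. The proof uses no theorem about games.

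Second, for coverage, it is enough to split the agents into two teams. This gives a recurrence for the winning region (Theorem~\ref{recurrence}), from which all three upper bounds can be read off. The idea of moving together until the objectives can be divided is that of \cite[Section~3.2]{KS26}. Our version dispenses with forks, $(k,l)$-decompositions, and the subgame that avoids forks.

Third, with two agents, the objectives can express any compatibility relation on the vertices (Lemma~\ref{compat}), so a reduction only has to name the compatible pairs. The most elaborate reduction of \cite{KS26}, for co-\buchi\ disruption with two agents, then becomes two rings of gadgets and one sink for each literal that Disruptor controls (Theorem~\ref{dis-kC}).

The remaining parts were already short, and we include them for completeness. Lemma~\ref{many} and the algorithms for fixed $|\beta|$ follow \cite{KS26}. The QBF reduction is a slightly more uniform version of theirs, and the variable and clause gadgets are theirs too.

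Lemma~\ref{subgraph} also has older relatives. Chatterjee, de Alfaro, and Henzinger \cite{CdAH04} showed that randomized memoryless strategies suffice for upward-closed Muller objectives. Our round-robin strategies are a deterministic counterpart of these, and of the fair strategies in \cite{KS26}. Our closed loops are the end components of \cite{dA97}. Selecting an extremal history for each vertex is a familiar way to save memory; compare the signatures of \cite{EJ91} and the minimal residuals of \cite{CFH}.

\section{Preliminaries}

\subsection{Two-player games}

A \emph{game graph} $G=\tuple{V_1,V_2,v_0,E}$ is a finite directed graph on $V=V_1\uplus V_2$, with initial vertex $v_0$, in which every vertex has a successor. Coverer owns $V_1$ and Disruptor owns $V_2$. A \emph{sink} is a vertex whose only outgoing edge is a self-loop. A \emph{history} is a finite path from the initial vertex, and a \emph{play} is an infinite one. A \emph{strategy} $f$ of a player assigns a successor to each history that ends in one of her vertices. Histories and plays in which all her moves obey $f$ are called \emph{$f$-histories} and \emph{$f$-plays}.

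Let $\alpha\subseteq V$. A set $C\subseteq V$ satisfies the \emph{\buchi} objective $\alpha$ if $C\cap\alpha\neq\emptyset$, and the \emph{co-\buchi} objective $\alpha$ if $C\cap\alpha=\emptyset$. A play $\rho$ satisfies an objective if the set $\Inf(\rho)$ of vertices that it visits infinitely often does.

We use one classical fact about games. In a \emph{generalized \buchi} game, one player has to visit each of a list of sets infinitely often. From every vertex, one of the two players has a winning strategy, and the winner can be found in time polynomial in the sizes of the graph and the list \cite{Zie98,CDHL16}. The same then holds for a conjunction of co-\buchi\ objectives, whose negation is a single \buchi\ objective.

Our lower bounds start from the following problems, where $\phi$ is in CNF and has nonempty clauses. Satisfiability of $\phi$ is NP-complete, truth of $Q_1x_1\cdots Q_nx_n\,\phi$ is PSPACE-complete, and falsity of $\forall X\exists Y\phi$ is $\SP$-complete \cite{Sto76,Wra76}. Deciding whether a player can force the token into a given sink is PTIME-complete \cite{Imm81}.

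\subsection{Coverage games}

A \emph{coverage game} (CG) is a triple $\tuple{G,k,\beta}$, where $k\geq1$ and $\beta$ is a nonempty set of objectives, either all \buchi\ or all co-\buchi. A collection of plays, or of sets of vertices, \emph{covers} $\beta$ if each objective in $\beta$ is satisfied by one of its members. Whenever we speak of $k$ plays or $k$ sets, repetitions are allowed.

Coverer picks a strategy for each of her $k$ agents, and Disruptor picks a single strategy $f$. Each agent's strategy, played against $f$, yields one play. Coverer's tuple is \emph{covering} if these $k$ plays cover $\beta$ for every $f$. The strategy $f$ is \emph{disrupting} if they fail to cover $\beta$ for every tuple. Since an agent can produce any $f$-play, $f$ is disrupting iff no $k$ $f$-plays cover $\beta$. The coverage and disruption problems ask, respectively, whether a covering or a disrupting strategy exists. Clearly the two cannot both exist.

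\begin{lem}\label{many}
For $k\geq|\beta|$, the answers to both problems do not depend on $k$.
\end{lem}
\begin{proof}
If Coverer can ensure each single objective with one token, then devoting an agent to each objective is covering. Otherwise, by determinacy, Disruptor has a strategy that violates one and the same objective in all plays, and this strategy is disrupting.
\end{proof}

Our algorithms therefore assume $k\leq|\beta|$.

Call a game graph \emph{terminal} if it has no simple cycles other than self-loops. In such a graph every play \emph{ends} in some vertex, meaning that it eventually stays there. The \buchi\ objective $\alpha$ is then equivalent to the co-\buchi\ objective $V\setminus\alpha$. Hence a reduction that builds terminal graphs proves hardness for both types of objectives.

\section{Properties of Coverage Games}

This section gives one characterization for each player. Throughout, we fix $G$ and $\beta$.

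\subsection{Splitting the agents}

For $B\subseteq\beta$, let $W(k,B)$ be the set of vertices from which $k$ agents have a covering strategy for $B$. For $S\subseteq V$, let $\Win(S,B)$ be the set of vertices from which Coverer, with a single token, can ensure that the play visits $S$ or satisfies every objective in $B$.

The set $\Win(S,B)$ is monotone in $S$. It is also computable in polynomial time: turn the vertices of $S$ into sinks, add them to each \buchi\ set or delete them from each co-\buchi\ set, and solve the resulting two-player game.

\begin{thm}\label{recurrence}
For all $k\geq1$ and $B\subseteq\beta$, we have $W(k,B)=\Win(S,B)$, where
\[
S=\bigcup_{0<j<k}\ \bigcup_{A\subseteq B}\ \bigl(W(j,A)\cap W(k-j,B\setminus A)\bigr).
\]
In particular, $S=\emptyset$ when $k=1$.
\end{thm}
\begin{proof}
From a vertex of $\Win(S,B)$, let all the agents follow the same winning strategy. Their histories coincide, so Disruptor cannot separate them. If they never visit $S$, their common play satisfies all of $B$. Otherwise, at the first visit to $S$, they form two teams that cover $A$ and $B\setminus A$ from there. The prefix played so far has no effect on the objectives.

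Conversely, let $\tuple{f^1,\ldots,f^k}$ be covering for $B$ from $v$. We show that every $f^1$-play $\rho$ from $v$ visits $S$ or satisfies all of $B$. If the $k$ strategies agree on all prefixes of $\rho$, then Disruptor can make every agent play $\rho$, and so $\rho$ satisfies all of $B$.

Otherwise, let $h$ be the shortest prefix of $\rho$ on which they disagree, and let $u\in V_1$ be its last vertex. Let $I$ consist of the agents that move to $f^1(h)$ after $h$, and let $J$ consist of the others. Both teams are nonempty. Regard their behavior after $h$ as strategies from $u$.

We claim that for each $\alpha\in B$, one of the teams covers $\alpha$ from $u$ against all strategies of Disruptor. If not, some strategy $g$ denies $\alpha$ to $I$ and some strategy $g'$ denies it to $J$. Disruptor can then lead all the agents along $h$, and continue with $g$ if the next vertex is $f^1(h)$ and with $g'$ if it is not. No agent satisfies $\alpha$, a contradiction. Thus, if $A$ is the set of objectives in $B$ that $I$ always covers, then $u\in W(|I|,A)\cap W(|J|,B\setminus A)\subseteq S$.
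\end{proof}

\subsection{Replacing a strategy by a subgraph}

A \emph{restriction} of $G$ is a subgraph $H$ that contains $v_0$, in which every vertex has a successor, and in which every vertex of Coverer keeps all its outgoing edges. A \emph{loop} of $H$ is a set $C$ of vertices such that the subgraph of $H$ induced by $C$ is strongly connected and has an edge. The loop is \emph{closed} if it contains all the $H$-successors of the vertices in $C\cap V_2$.

We want a restriction whose loops give Coverer nothing that she could not already get against a given strategy $f$. Keeping every edge that $f$ ever uses does not work, as $f$ may go around a cycle a few times and then leave it for good. We therefore look at $f$ at a point where it has given up as much as it ever will.

\begin{lem}\label{subgraph}
For every strategy $f$ of Disruptor there is a restriction $H$ such that, for every loop $C$ of $H$:
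\begin{enumerate}
\item[(a)] some $f$-play $\rho$ has $\Inf(\rho)\supseteq C$;
\item[(b)] if $C$ is closed, then some $f$-play $\rho$ has $\Inf(\rho)\subseteq C$.
\end{enumerate}
\end{lem}
\begin{proof}
For an $f$-history $h$, let $R(h)$ be the set of last vertices of the $f$-histories that properly extend $h$. Extending $h$ can only shrink $R(h)$. Fix a linear order $\preceq$ on the subsets of $V$ that refines inclusion, say by size and then lexicographically.

The vertices of $H$ are those in which some $f$-history ends. For such a vertex $v$, put
\[
R_v=\min\nolimits_{\preceq}\{R(h): h\text{ is an $f$-history that ends in }v\},
\]
and call the histories that attain this minimum \emph{minimal}. The edges of $H$ are the edges $\tuple{v,u}\in E$ with $u\in R_v$. Then $H$ is a restriction. Indeed, if $h$ is minimal and ends in $v$, then $R_v=R(h)$ contains all successors of $v$ when $v\in V_1$, and contains $f(h)$ when $v\in V_2$.

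If $\tuple{v,u}$ is an edge of $H$, then a minimal history $h$ that ends in $v$ extends to an $f$-history $h'$ that ends in $u$. Hence $R_u\preceq R(h')\preceq R(h)=R_v$. It follows that on a loop $C$, all the sets $R_v$ are equal to one set $R$. Also $C\subseteq R$, since every vertex of $C$ has an $H$-predecessor in $C$. Moreover:
\begin{quote}
$(*)$\quad If a minimal history $h$ ends in $C$, then every $f$-history $h'$ that extends $h$ and ends in $C$ is minimal.
\end{quote}
This is because $R\preceq R(h')\subseteq R(h)=R$. Now take a minimal history $h$ that ends in a vertex $v\in C$.

For (a), since $C\subseteq R(h)$, we can properly extend $h$ to an $f$-history that ends in any vertex of $C$ we like. By $(*)$, we can do so again and again. Aiming at the vertices of $C$ in cyclic order gives the required play.

For (b), we can extend $h$ by one step inside $C$. If $v\in V_1$, take any successor in $C$. If $v\in V_2$, then $f(h)\in R(h)=R_v$, so $\tuple{v,f(h)}$ is an edge of $H$, and $f(h)\in C$ because $C$ is closed. By $(*)$, we can continue forever.
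\end{proof}

\begin{thm}\label{certificate}
Disruptor has a disrupting strategy in a \buchi\ (respectively, co-\buchi) CG $\tuple{G,k,\beta}$ iff $G$ has a restriction in which no $k$ loops (respectively, closed loops) cover $\beta$.
\end{thm}
\begin{proof}
Let $f$ be disrupting, and take $H$ from Lemma~\ref{subgraph}. By (a), the \buchi\ objectives that a loop satisfies are all satisfied by one $f$-play. By (b), the same is true of the co-\buchi\ objectives that a closed loop satisfies. So $k$ such loops covering $\beta$ would give $k$ $f$-plays covering $\beta$.

Conversely, given $H$, let Disruptor play \emph{round-robin}: on successive visits of a play to a vertex of hers, she takes its $H$-successors in cyclic order. Every resulting play $\rho$ stays in $H$, and $\Inf(\rho)$ is a closed loop of $H$. Hence no $k$ of these plays cover $\beta$.
\end{proof}

\section{The Complexity of the Coverage Problem}

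\begin{thm}\label{cov-up}
For both types of objectives, the coverage problem is in PSPACE.
\end{thm}
\begin{proof}
Compute $W(k,\beta)$ by the recurrence of Theorem~\ref{recurrence}, going through the pairs $(j,A)$ one at a time, and test whether it contains $v_0$. The recursion has depth at most $k\leq|\beta|$. Each level stores its arguments, the current pair, and a constant number of vertex sets.
\end{proof}

\begin{thm}\label{cov-low}
For both types of objectives, the coverage problem is PSPACE-hard.
\end{thm}
\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\phi$. The graph has a vertex $v_i$ for each variable and a vertex for each literal, and it starts in $v_1$. The vertex $v_i$ has edges to $x_i$ and $\overline{x_i}$, and it belongs to Disruptor iff $Q_i=\forall$. The literals $x_i$ and $\overline{x_i}$ belong to Coverer. Each has a self-loop and, if $i<n$, an edge to $v_{i+1}$. This graph is terminal. There are $n$ agents, and the \buchi\ objectives are the pairs $\{x_i,\overline{x_i}\}$ and the clauses of $\phi$, viewed as sets of literals.

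Suppose that $\Phi$ is true. The agents advance together, choosing the existential literals so that $\phi$ will hold, and agent $i$ stays behind forever at the literal of $x_i$. Then the plays end in the literals of a satisfying assignment, so they cover all the objectives.

For the converse, each assignment $\xi$ to the universal variables gives a strategy $f_\xi$ of Disruptor, which always moves to the literals that are true under $\xi$. We observe:
\begin{quote}
$(\dagger)$\quad If $n$ $f_\xi$-plays cover the objectives, then they end in the literals of a satisfying assignment that extends $\xi$.
\end{quote}
Indeed, the $n$ pairs are disjoint, so exactly one play ends in each, and every clause contains the end of some play.

A covering strategy thus yields a satisfying extension of every $\xi$. The play that ends in $\{x_i,\overline{x_i}\}$ visits no $v_j$ with $j>i$, so it does not change if we alter $\xi$ on later variables. Hence the value of each existential variable depends only on the universal variables before it, and $\Phi$ is true.
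\end{proof}

\section{The Complexity of the Disruption Problem}

\begin{thm}\label{dis-up}
For both types of objectives, the disruption problem is in $\SP$.
\end{thm}
\begin{proof}
The condition in Theorem~\ref{certificate} has the form ``there is a subgraph such that for all $k$ sets of vertices \ldots''. Being a restriction, being a loop, being closed, and covering $\beta$ can all be tested in polynomial time.
\end{proof}

\begin{thm}\label{dis-low}
For both types of objectives, the disruption problem is $\SP$-hard.
\end{thm}
\begin{proof}
Apply the reduction of Theorem~\ref{cov-low} to $\Phi=\forall X\exists Y\phi$. If $\Phi$ is true, there is a covering strategy, and hence no disrupting one. If $\Phi$ is false, some assignment $\xi$ to $X$ has no satisfying extension, and $f_\xi$ is disrupting by $(\dagger)$.
\end{proof}

\section{Parameterized Complexity of Coverage Games}

\subsection{CGs with a fixed number of agents}

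It suffices to prove the lower bounds for $k=2$, because we can pass from $k$ agents to $k+1$ as follows. Add a new initial vertex of Coverer, with edges to $v_0$ and to a new sink $s$. In the \buchi\ case, add the objective $\{s\}$. In the co-\buchi\ case, put $s$ in every objective, and add the old vertex set as an objective. Only the play that goes to $s$ satisfies the new objective, and it satisfies no other. So one agent is spent on $s$, and the rest face the original game.

In the two-agent reductions, we describe the objectives indirectly. We \emph{mark} some vertices, and declare some unordered pairs of distinct marked vertices \emph{compatible}. All other pairs of marked vertices are \emph{incompatible}; in particular, each marked vertex is incompatible with itself. The set $\beta$ consists of the co-\buchi\ objectives $\{s,t\}$ for all incompatible $s$ and $t$, including $s=t$.

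\begin{lem}\label{compat}
Two plays $\rho_1,\rho_2$ cover $\beta$ iff every marked vertex in $\Inf(\rho_1)$ is compatible with every marked vertex in $\Inf(\rho_2)$.
\end{lem}
\begin{proof}
If $s\in\Inf(\rho_1)$ and $t\in\Inf(\rho_2)$ are incompatible, both plays violate $\{s,t\}$. Conversely, if both plays violate $\{s,t\}\in\beta$, then each visits a vertex of $\{s,t\}$ infinitely often. These two vertices are incompatible, whether or not they are equal.
\end{proof}

Two of the reductions use the following \emph{gadgets} of a CNF formula $\phi$. The gadget of a variable $x$ is a \emph{hub} with edges to two \emph{leaves}, labeled $x$ and $\overline x$. The gadget of a clause is a hub with an edge to one leaf for each of its literals, labeled by that literal. The gadgets are disjoint, and the leaves are marked. A variable leaf is compatible with a clause leaf unless their labels are complementary. Two variable leaves are never compatible, and neither are two clause leaves.

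A choice of one leaf in every gadget is \emph{good} if each chosen variable leaf is compatible with each chosen clause leaf. The chosen variable leaves form an assignment, and goodness says precisely that the chosen clause leaves are true under it. Hence \emph{the assignments formed by good choices are exactly those that satisfy $\phi$}.

\begin{thm}\label{cov-k}
For both types of objectives and every fixed $k\geq2$, the coverage problem is NP-complete.
\end{thm}
\begin{proof}
For the upper bound, evaluate the recurrence of Theorem~\ref{recurrence} nondeterministically. For each vertex $u$, guess just one pair $(j,A)$, make the two recursive calls, and put $u$ in $S$ if both results contain $u$. By induction on $k$ and monotonicity of $\Win$, every run returns a subset of $W(k,B)$, and some run returns all of it. Each call makes at most $2|V|$ further calls and the depth is at most $k$, so the time is polynomial.

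For the lower bound, take the gadgets of $\phi$, give the hubs to Coverer, and make the leaves sinks. From the initial vertex, Coverer moves to one of two vertices $a$ and $b$ of Disruptor. From $a$ there are edges to all variable hubs, and from $b$ to all clause hubs. The graph is terminal.

By Lemma~\ref{compat}, a covering strategy has to send one agent to $a$ and the other to $b$. Such a strategy amounts to a choice of one leaf in every gadget. Disruptor can select any variable and any clause, so the strategy is covering iff the choice is good. Thus a covering strategy exists iff $\phi$ is satisfiable.
\end{proof}

\begin{thm}\label{dis-kB}
For \buchi\ objectives and every fixed $k\geq2$, the disruption problem is NP-complete.
\end{thm}
\begin{proof}
For the upper bound, guess the restriction $H$ of Theorem~\ref{certificate}. Enlarging a set preserves the \buchi\ objectives that it satisfies, so only maximal loops matter. These are strongly connected components of $H$, and we can test the at most $|V|^k$ tuples of them in polynomial time.

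For the lower bound, Coverer moves from the initial vertex to a clause of $\phi$. Disruptor then picks a literal $l$ of this clause and moves to a sink $s_l$, of which there is one per literal. The sinks are marked, and $s_l$ is compatible only with $s_{\overline l}$. The graph is terminal, so the objectives can be written as \buchi\ objectives.

A strategy of Disruptor picks one literal in each clause. By Lemma~\ref{compat}, it is disrupting iff it picks no two complementary literals. Such a strategy exists iff $\phi$ is satisfiable.
\end{proof}

The last reduction combines the previous two. The gadgets let the agents exhibit a satisfying assignment, and the sinks force Disruptor to be consistent.

\begin{thm}\label{dis-kC}
For co-\buchi\ objectives and every fixed $k\geq2$, the disruption problem is $\SP$-complete.
\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{dis-up}. For the lower bound, let $\Phi=\forall X\exists Y\phi$. Arrange the variable gadgets of $\phi$ in a ring, with an edge from each leaf to the hub of the next gadget. Arrange the clause gadgets in a second ring. The initial vertex has an edge to one hub in each ring. For each literal $l$ over $X$, add a marked sink $s_l$, with an edge to it from the variable leaf labeled $l$. The sink $s_l$ is compatible only with $s_{\overline l}$. Disruptor owns the hubs of the variables in $X$, and Coverer owns everything else.

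Every play either ends in a sink or circles one ring forever. In the second case, it visits some leaf of each gadget of that ring infinitely often. We show that a disrupting strategy exists iff $\Phi$ is false.

Suppose that an assignment $\xi$ to $X$ has no satisfying extension, and let Disruptor always choose her leaves according to $\xi$. Assume that two of the resulting plays cover $\beta$, and apply Lemma~\ref{compat}. If one play ended in $s_l$, the other would have to end in $s_{\overline l}$, but only one of these sinks can be reached. The plays cannot circle the same ring either, as its leaves are pairwise incompatible. So each ring is circled by one of them. Choose in every gadget a leaf that is visited infinitely often. This choice is good, and so it forms a satisfying extension of $\xi$, a contradiction.

Now suppose that $\Phi$ is true, and let $f$ be any strategy of Disruptor. If, for some $x\in X$, both leaves of the gadget of $x$ are reached by $f$-histories, then these histories extend to $f$-plays that end in $s_x$ and $s_{\overline x}$. These two plays cover $\beta$. Otherwise, $f$ always chooses according to one assignment $\xi$ to $X$. Take a good choice that forms an extension of $\xi$. For each ring, some $f$-play circles it through the chosen leaves only, and these two plays cover $\beta$. In both cases $f$ is not disrupting.
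\end{proof}

\subsection{CGs with a fixed number of objectives}

\begin{thm}\label{fixed-beta}
For both types of objectives and every fixed $|\beta|\geq1$, the coverage and disruption problems are PTIME-complete.
\end{thm}
\begin{proof}
Since $k\leq|\beta|$, the algorithm of Theorem~\ref{cov-up} now makes a constant number of calls. This settles the upper bound for coverage.

For disruption, let $\sat(\rho)$ be the set of objectives in $\beta$ that $\rho$ satisfies. A strategy $f$ is disrupting iff the sets $\sat(\rho)$ of all $f$-plays lie in some family $\Delta\subseteq2^\beta$ that is closed under subsets and has no $k$ members with union $\beta$. There are only constantly many such families. For each of them, we check whether Disruptor can force $\sat(\rho)\in\Delta$. This is a generalized \buchi\ game, for Disruptor in the first case below and for Coverer in the second.
\begin{itemize}
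\item For co-\buchi\ objectives, $\sat(\rho)\in\Delta$ iff $\rho$ visits $\bigcup A$ infinitely often for every $A\in2^\beta\setminus\Delta$.
\item For \buchi\ objectives, $\sat(\rho)\notin\Delta$ iff $\rho$ visits $\bigcup(\beta\setminus A)$ infinitely often for every $A\in\Delta$.
\end{itemize}

For the lower bounds, reaching a sink $t$ is the \buchi\ objective $\{t\}$ and also the co-\buchi\ objective $V\setminus\{t\}$. With this single objective and $k=1$, coverage is the PTIME-complete reachability problem and disruption is its complement. For a larger $|\beta|$, add objectives that all plays satisfy, using unreachable sinks to make them distinct.
\end{proof}

This completes the proof of the Main Theorem.

\section{Discussion}

The two characterizations account for the gap between the problems. A covering strategy may split its teams again and again, at places chosen by Disruptor, which leads to a recursion of depth $k$. A disrupting strategy can always be summarized by a single subgraph. For \buchi\ objectives, the best loops of this subgraph are the maximal ones, which are few. For co-\buchi\ objectives, they are the minimal closed ones, of which there may be exponentially many. This is why fixing $k$ helps only in the first case.

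Lemma~\ref{subgraph} does not mention the objectives or the number of agents. Theorem~\ref{certificate} therefore holds, with the same proof, for every set of Muller objectives that are all upward closed (using loops) or all downward closed (using closed loops). The argument does not handle a mixture of the two kinds, since parts (a) and (b) of the lemma may be witnessed by different plays.

\end{document}
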